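\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[One dimensional quantum Zakharov system]{On one dimensional quantum Zakharov system:\\ a short proof of local well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jiang, Lin and Shao that the one dimensional
quantum Zakharov system is locally well-posed in $H^k\oplus H^l\oplus H^{l-2}$, for their
whole range of $(k,l)$, which reaches down to $k>-3/4$. Both nonlinear estimates are
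read off from one trilinear inequality. That inequality follows from the Schwarz
inequality and one change of variables, because a fourth order wave of high frequency
travels faster than any second order wave of comparable or lower frequency.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the quantum Zakharov system on the line,
\begin{subequations}\label{E:QZ}
\begin{align}
& i\partial_tE+\partial_x^2E-\ep^2\partial_x^4E=nE,\label{E:QZ-1}\\
& \partial_t^2n-\partial_x^2n+\ep^2\partial_x^4n=\partial_x^2|E|^2,\label{E:QZ-2}\\
& E(0)=E_0,\quad n(0)=n_0,\quad \partial_tn(0)=n_1.\label{E:QZ-3}
\end{align}
\end{subequations}
The unknown $E$ is complex and stands for the envelope of an electric field in a plasma.
The unknown $n$ is real and stands for the deviation of the ion density from equilibrium.
The parameter $\ep>0$ measures quantum effects~\cite{GHOG05}. For $\ep=0$ one has the
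system of Zakharov~\cite{Zak72}, whose low regularity theory on the line was developed by
Ginibre, Tsutsumi and Velo~\cite{GTV97}.

For $\ep>0$, Guo, Zhang and Guo~\cite{GZG13} obtained global solutions at and above the
energy level. Jiang, Lin and Shao~\cite{JLS16} reached negative Sobolev indices and proved
Theorem~\ref{T:main} below. Their result was later improved by Fang, Shih and
Wang~\cite{FSW17}. Global well-posedness with $E_0\in L^2$ is due to Chen, Fang and
Wang~\cite{CFW17}. See also Fang and Nakanishi~\cite{FN19} for $L^2$ data in several
dimensions, and Choi~\cite{Ch22} for the periodic problem.

Our purpose is to simplify the proof of the theorem of~\cite{JLS16}; we do not pursue the
improvements of~\cite{FSW17}. The argument in~\cite{JLS16} treats the two nonlinear terms
separately. It combines Strichartz inequalities with three different applications of the
Schwarz inequality. The resulting integrals are estimated in a long series of cases, by
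locating the zeros and the minimum of a convex phase.

We observe that both nonlinear estimates are dual to the form
$\iint n\overline{E_1}E_2\,dxdt$, in which $E_1$ and $E_2$ play symmetric roles. When
applying the Schwarz inequality, we may therefore always freeze the one with the lower
frequency. The other one then has the largest of the three frequencies, up to a factor
$2$. Outside a bounded interval the phase has no critical point, and a change of variables
gains almost $3/2$ derivatives. This one gain covers the whole theorem. We need no
Strichartz inequality, no dyadic decomposition, and no cases according to $k$, $l$ or the
size of the modulations. The only result used without proof is the standard linear
estimate in Bourgain spaces, Lemma~\ref{L:linear}.

The tools themselves are known. The spaces are Bourgain's~\cite{Bo93}. The use of the
Schwarz inequality comes from Kenig, Ponce and Vega~\cite{KPV96} and from~\cite{GTV97},
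and the symmetric treatment of multilinear forms is systematic in Tao~\cite{Tao01}.
Changing variables by means of a difference of group velocities is the mechanism of the
bilinear estimate in~\cite{Bo98}, and of the non-stationary case of the method of Correia,
Oliveira and Silva~\cite{COS23}. The third supremum in~\cite{JLS16} already freezes a
fourth order wave, but without ordering the frequencies. Adding a mass term to the wave
equation is a device from~\cite{GTV97}, see also~\cite{Pe08}, and the wave phase is replaced
by a quadratic one in~\cite{Ch22} as well.

We now state the theorem.

\begin{thm}[Jiang, Lin and Shao]\label{T:main}
Let $0<\ep\leq1$ and let $(k,l)$ belong to
\begin{equation}\label{E:A}
\begin{split}
\mathbb{A}={}&\Big\{(k,l)\;\Big|\;-\tfrac32<k-l<\tfrac32,\ k\geq0\Big\}\\
&\cup\Big\{(k,l)\;\Big|\;2k-l>-\tfrac32,\ k+l>-\tfrac32,\ -\tfrac34<k<0\Big\}.
\end{split}
\end{equation}
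Then~\eqref{E:QZ} is locally well-posed in $H^k\oplus H^l\oplus H^{l-2}$. That is, for each
bounded set of data $(E_0,n_0,n_1)$ in this space, with $n_0,n_1$ real, there are $T>0$ and
solutions
\[
(E,n,\partial_tn)\in C([-T,T];H^k\oplus H^l\oplus H^{l-2})
\]
which are unique in the Bourgain space of Theorem~\ref{T:reduced} and depend on the data in
a Lipschitz way.
\end{thm}

\begin{rem}
By considering $k\geq0$ and $k<0$ in turn, one sees that $(k,l)\in\mathbb{A}$ if and only if
\begin{equation}\label{E:A-2}
\min\{\,l-k,\ l+k,\ k-l,\ 2k,\ 2k-l\,\}>-\tfrac32.
\end{equation}
This is the form in which the hypothesis will be used.
\end{rem}

\begin{rem}
The reduction in~\cite{JLS16} assumes $(-\partial_x^2+\ep^2\partial_x^4)^{-1/2}n_1\in H^l$,
which restricts the low frequencies of $n_1$. Here every real $n_1\in H^{l-2}$ is allowed.
\end{rem}

In Section 2 we reduce Theorem~\ref{T:main} to two bilinear estimates. In Section 3 we
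derive both of them from a trilinear estimate, and reduce the latter to a bound for one
integral. That integral is estimated in Section 4.

\medskip
{\bf Notation.} We put $\lr{y}=1+|y|$ and $D=-i\partial_x$. We write $A\lesssim B$ if
$A\leq CB$, where $C$ may depend on the exponents but not on $\ep\in(0,1]$, and
$A\approx B$ if $A\lesssim B\lesssim A$. The space-time Fourier transform of $u$ is
$\wh u(\zeta)$, with $\zeta=(\tau,\xi)$.

\section{Reduction}

Let
\[
\phi(\xi)=\xi^2+\ep^2\xi^4,\qquad \omega(\xi)=\ep\xi^2+\frac1{2\ep},
\qquad\text{so that}\quad \omega^2=\phi+\frac1{4\ep^2}.
\]
We add $n/(4\ep^2)$ to both sides of~\eqref{E:QZ-2} and set
$N=n+i\omega(D)^{-1}\partial_tn$. The system becomes
\begin{subequations}\label{E:first}
\begin{align}
i\partial_tE-\phi(D)E&=\tfrac12(N+\overline N)E,\label{E:first-1}\\
i\partial_tN-\omega(D)N&=-\omega(D)^{-1}\Big(\frac{\re N}{4\ep^2}+\partial_x^2|E|^2\Big).
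\label{E:first-2}
\end{align}
\end{subequations}
Conversely, the imaginary part of~\eqref{E:first-2} says that $n=\re N$ satisfies
$\partial_tn=\omega(D)\im N$, and then the real part is~\eqref{E:QZ-2}. The map
$(n,\partial_tn)\mapsto N$ is an isomorphism from the real space $H^l\oplus H^{l-2}$ onto
the complex space $H^l$. It is therefore enough to solve~\eqref{E:first} for $u=(E,N)$
with data $u_0\in\mathcal H:=H^k\oplus H^l$. Let $f(u)$ be the pair of right-hand sides
in~\eqref{E:first}, and let $U(t)=(e^{-it\phi(D)},e^{-it\omega(D)})$. We look for a fixed
point of
\begin{equation}\label{E:Duhamel}
\Psi u(t)=U(t)u_0-i\int_0^tU(t-t')f(u)(t')\,dt'.
\end{equation}

For a continuous real function $\Phi$, the Bourgain space $X_\Phi^{s,b}$ has the norm
\[
\norm{u}_{X^{s,b}_\Phi}=\big\|\lr{\xi}^s\lr{\tau+\Phi(\xi)}^b\,\wh u(\tau,\xi)\big\|_{L^2}.
\]
We abbreviate $X^{s,b}=X^{s,b}_\phi$ and $X^{s,b}_\pm=X^{s,b}_{\pm\omega}$. Since $\omega$
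is even,
\begin{equation}\label{E:conj}
\norm{\overline n}_{X^{s,b}_\mp}=\norm{n}_{X^{s,b}_\pm}.
\end{equation}
Let $Z^b=X^{k,b}\oplus X_+^{l,b}$. For $b>1/2$ we denote by $Z^b_T$ the Banach space of
restrictions to $[-T,T]$ of elements of $Z^b$, with the quotient norm. It embeds in
$C([-T,T];\mathcal H)$. Fix $\beta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$.

\begin{lem}[{\cite[Section 2, Lemma 2.1]{GTV97}}]\label{L:linear}
Let $s\in\R$, $0\leq c<\frac12<b\leq1-c$ and $0<T\leq1$. Then, with constants independent
of $\Phi$ and $T$,
\begin{align*}
\big\|\beta(t)e^{-it\Phi(D)}g\big\|_{X_\Phi^{s,b}}&\lesssim\norm{g}_{H^s},\\
\Big\|\beta(t/T)\int_0^te^{-i(t-t')\Phi(D)}F(t')\,dt'\Big\|_{X_\Phi^{s,b}}
&\lesssim T^{1-b-c}\norm{F}_{X_\Phi^{s,-c}}.
\end{align*}
\end{lem}

The nonlinear estimates are contained in the next lemma, which is proved in Section 3.

\begin{lem}\label{L:bilinear}
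For each $(k,l)\in\mathbb{A}$ there is $c\in(0,\frac12)$ such that, for both signs,
\begin{align}
\norm{nE}_{X^{k,-c}}&\lesssim\ep^{-1}\norm{n}_{X_\pm^{l,c}}\norm{E}_{X^{k,c}},
\label{E:bilinear-1}\\
\norm{E_1\overline{E_2}}_{X_\pm^{l,-c}}&\lesssim\ep^{-1}\norm{E_1}_{X^{k,c}}\norm{E_2}_{X^{k,c}}.
\label{E:bilinear-2}
\end{align}
\end{lem}

The products here are defined by convolutions of Fourier transforms, and the proof shows
that these converge absolutely almost everywhere. By continuity, each product is the limit
as $M\to\infty$ of the pointwise products of its factors cut off to $|\xi|\leq M$. In
particular $|E|^2$ is real, and the Duhamel integral of a product on $[-T,T]$ depends only
on the restrictions of the factors to $[-T,T]$.

By the equivalence of~\eqref{E:QZ} and~\eqref{E:first}, the following statement implies
Theorem~\ref{T:main}.

\begin{thm}\label{T:reduced}
Let $(k,l)\in\mathbb{A}$, let $c$ be as in Lemma~\ref{L:bilinear}, and let
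$\frac12<b<1-c$. For each $R>0$ there is $T>0$ such that, whenever
$\norm{u_0}_{\mathcal H}\leq R$, the equation $u=\Psi u$ has exactly one solution in
$Z^b_T$. The map $u_0\mapsto u$ is Lipschitz from this ball into $Z_T^b$.
\end{thm}

\begin{proof}
Write $f(u)=Lu+Q(u,u)$, where $L$ is linear and $Q$ is bilinear over $\R$. We have
\[
\frac{1}{4\ep^2\omega(\xi)}\leq\frac1{2\ep},\qquad
\frac{\xi^2}{\omega(\xi)}\leq\frac1\ep,\qquad
\norm{\re N}_{X_+^{l,-c}}\leq\norm{N}_{X_+^{l,0}}.
\]
Together with~\eqref{E:conj}, Lemma~\ref{L:bilinear} and $c<b$, this gives
\[
\norm{Lu}_{Z^{-c}}\lesssim\ep^{-1}\norm{u}_{Z^b},\qquad
\norm{Q(u,v)}_{Z^{-c}}\lesssim\ep^{-2}\norm{u}_{Z^b}\norm{v}_{Z^b}.
\]
Now $f(u)-f(v)=L(u-v)+Q(u-v,u)+Q(v,u-v)$. We extend $u$, $v$ and $u-v$ separately from
$[-T,T]$ to $\R$ and apply Lemma~\ref{L:linear}. With $\kappa=1-b-c>0$ and $T\leq1$, we
obtain $\norm{\Psi0}_{Z_T^b}\leq C\norm{u_0}_{\mathcal H}$ and
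\begin{equation}\label{E:contraction}
\norm{\Psi u-\Psi v}_{Z^b_T}\leq C\ep^{-2}T^\kappa
\big(1+\norm{u}_{Z_T^b}+\norm{v}_{Z_T^b}\big)\norm{u-v}_{Z_T^b}.
\end{equation}
Choose $T$ so that $C\ep^{-2}T^\kappa(1+4CR)\leq\frac12$. Then $\Psi$ maps the closed ball
of radius $2CR$ in $Z_T^b$ to itself and contracts distances there by the factor $\frac12$.
This gives a solution. For the solutions $u,v$ with data $u_0,v_0$ it also gives
$\norm{u-v}_{Z_T^b}\leq2C\norm{u_0-v_0}_{\mathcal H}$.

Finally, let $u,v\in Z_T^b$ be any two solutions with the same data. Take an integer $m$ so
large that
$C\ep^{-2}(T/m)^\kappa(1+\norm{u}_{Z_T^b}+\norm{v}_{Z_T^b})<1$. Then~\eqref{E:contraction},
with $T/m$ in place of $T$, shows that $u=v$ for $|t|\leq T/m$. The norms are invariant
under time translation, so we can repeat this step from the times $\pm T/m$,
$\pm2T/m,\dots$, and we get $u=v$ on $[-T,T]$.
\end{proof}

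\begin{rem}
The solution class agrees with that of~\cite{JLS16}. Indeed
$0<\omega-\sqrt\phi\leq1/(2\ep)$, so $X_\pm^{s,b}$ are the wave spaces used there, with
equivalent norms. Suppose that $(E,n)$ solves~\eqref{E:QZ} on $[-T,T]$, with
$E\in X^{k,b_1}$ and $n\in X_+^{l,b_2}+X_-^{l,b_2}$ for some $b_1,b_2>\frac12$. The
right-hand sides of~\eqref{E:first} involve only $E$ and $n=\re N$, so they lie in $Z^{-c}$
by Lemma~\ref{L:bilinear}. Hence $(E,N)\in Z_T^b$ by Lemma~\ref{L:linear}, and our
uniqueness statement applies. In the other direction, if $\phi(D)^{-1/2}n_1\in H^l$, then
the unknowns $n_\pm=n\pm i\phi(D)^{-1/2}\partial_tn$ of~\cite{JLS16} satisfy
\[
\big(i\partial_t\mp\phi(D)^{1/2}\big)n_\pm=\mp\phi(D)^{-1/2}\partial_x^2|E|^2\in X_\pm^{l,-c},
\]
and so they belong to $X_\pm^{l,b}$ on $[-T,T]$.
\end{rem}

\section{Proof of Theorem}

It remains to prove Lemma~\ref{L:bilinear}. Consider the form
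\[
S(n,E_1,E_2)=\int_{\R^2}\int_{\R^2}|\wh n(\zeta_1-\zeta_2)|\,|\wh{E_1}(\zeta_1)|\,
|\wh{E_2}(\zeta_2)|\,d\zeta_1d\zeta_2.
\]

\begin{lem}\label{L:trilinear}
Let $s_0,s_1,s_2\in\R$ satisfy
\begin{equation}\label{E:gamma}
\gamma:=-\min\{\,s_0+s_1,\ s_0+s_2,\ s_1+s_2,\ s_0+s_1+s_2\,\}<\tfrac32.
\end{equation}
Then there is $c\in(0,\frac12)$ such that, for both signs,
\[
S(n,E_1,E_2)\lesssim\ep^{-1}\norm{n}_{X_\pm^{s_0,c}}\norm{E_1}_{X^{s_1,c}}\norm{E_2}_{X^{s_2,c}}.
\]
\end{lem}

\begin{proof}
Replacing $(n,E_1,E_2)$ by $(\overline n,E_2,E_1)$ exchanges the regions
$|\xi_2|\leq|\xi_1|$ and $|\xi_1|\leq|\xi_2|$. It also exchanges $s_1$ with $s_2$ and,
by~\eqref{E:conj}, reverses the sign $\pm$, while $\gamma$ stays the same. So it suffices to
bound the part $S'$ of $S$ where $|\xi_2|\leq|\xi_1|$.

Put $\zeta_0=\zeta_1-\zeta_2$. In this region $|\xi_0|,|\xi_2|\leq2|\xi_1|$. Since
$\xi_1=\xi_0+\xi_2$, one index $i\in\{0,2\}$ has $\lr{\xi_i}\approx\lr{\xi_1}$. For the other
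index $j$ we have $\lr{\xi_j}^{-s_j}\lesssim\max\{1,\lr{\xi_1}^{-s_j}\}$. Therefore
\begin{equation}\label{E:weights}
\lr{\xi_0}^{-s_0}\lr{\xi_1}^{-s_1}\lr{\xi_2}^{-s_2}
\lesssim\max\big\{\lr{\xi_1}^{-s_1-s_i},\lr{\xi_1}^{-s_0-s_1-s_2}\big\}\leq\lr{\xi_1}^\gamma.
\end{equation}

Let $c$ be given by Lemma~\ref{L:key} below. Let $\sigma_0=\tau_0\pm\omega(\xi_0)$ and
$\sigma_1=\tau_1+\phi(\xi_1)$, and define
\[
v_0=\lr{\xi_0}^{s_0}\lr{\sigma_0}^c|\wh n(\zeta_0)|,\quad
v_1=\lr{\xi_1}^{s_1}\lr{\sigma_1}^c|\wh{E_1}(\zeta_1)|,\quad
v_2=\lr{\xi_2}^{s_2}|\wh{E_2}(\zeta_2)|.
\]
Their $L^2$ norms are at most the three norms in the statement. By~\eqref{E:weights} and
the Schwarz inequality, first in $\zeta_1$ and then in $\zeta_2$,
\begin{align*}
S'&\lesssim\int v_2(\zeta_2)\int_{|\xi_1|\geq|\xi_2|}
\frac{\lr{\xi_1}^\gamma}{\lr{\sigma_0}^c\lr{\sigma_1}^c}\,
v_0(\zeta_1-\zeta_2)v_1(\zeta_1)\,d\zeta_1\,d\zeta_2\\
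&\leq\sup_{\zeta_2}\bigg(\int_{|\xi_1|\geq|\xi_2|}
\frac{\lr{\xi_1}^{2\gamma}\,d\zeta_1}{\lr{\sigma_0}^{2c}\lr{\sigma_1}^{2c}}\bigg)^{1/2}
\norm{v_0}_{L^2}\norm{v_1}_{L^2}\norm{v_2}_{L^2}.
\end{align*}
The supremum is $\lesssim\ep^{-1}$ by Lemma~\ref{L:key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:bilinear}]
We use the duality between $X_\Phi^{s,-c}$ and $X_\Phi^{-s,c}$.

Testing $nE$ against $E_1\in X^{-k,c}$, we see that~\eqref{E:bilinear-1} follows from
Lemma~\ref{L:trilinear} with $(s_0,s_1,s_2)=(l,-k,k)$. The four sums in~\eqref{E:gamma} are
$l-k$, $l+k$, $0$ and $l$, and the last is the mean of the first two.

Testing $E_1\overline{E_2}$ against $n\in X_\pm^{-l,c}$, we see that~\eqref{E:bilinear-2}
follows from Lemma~\ref{L:trilinear} with $(s_0,s_1,s_2)=(-l,k,k)$. The four sums are now
$k-l$, $k-l$, $2k$ and $2k-l$.

All these numbers exceed $-\frac32$ by~\eqref{E:A-2}. Both estimates persist when $c$
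increases, so we take the larger of the two values of $c$.
\end{proof}

\section{2nd order wave vs 4th order wave}

This section contains the only step where dispersion is used. The power $3$ below is the
order of the group velocity $\phi'$, and it is the source of the number $\frac32$
in~\eqref{E:A}.

\begin{lem}\label{L:key}
For each $\gamma<\frac32$ there is $c\in(0,\frac12)$ such that, for both signs and uniformly
in $(\tau_2,\xi_2)\in\R^2$,
\[
\iint_{|\xi_1|\geq|\xi_2|}\frac{\lr{\xi_1}^{2\gamma}\,d\tau_1d\xi_1}
{\lr{\sigma_0}^{2c}\lr{\sigma_1}^{2c}}\lesssim\ep^{-2},
\]
where $\sigma_0=\tau_1-\tau_2\pm\omega(\xi_1-\xi_2)$ and $\sigma_1=\tau_1+\phi(\xi_1)$.
\end{lem}

\begin{proof}
Choose $0<\theta<\frac12$ with $2\gamma\leq3-9\theta$. Let $p=1+\theta$ and
$2c=p(1-\theta)=1-\theta^2$, and put
\[
G=\frac{\lr{\xi_1}^3}{\lr{\sigma_0}^p\lr{\sigma_1}^p},\qquad
G_0=\frac1{\lr{\xi_1}^p\lr{\sigma_0}^p},\qquad
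G_1=\frac1{\lr{\xi_1}^p\lr{\sigma_1}^p}.
\]
Since $3(1-2\theta)-2p\theta=3-8\theta-2\theta^2\geq2\gamma$, we have
\[
\frac{\lr{\xi_1}^{2\gamma}}{\lr{\sigma_0}^{2c}\lr{\sigma_1}^{2c}}
\leq G^{1-2\theta}G_0^\theta G_1^\theta\leq G+G_0+G_1.
\]
As $p>1$, integrating first in $\tau_1$ shows that the integrals of $G_0$ and $G_1$ are
$\lesssim1$. On $|\xi_1|\leq1$ we have $G\lesssim G_1$. It remains to integrate $G$ over
the two half-planes that make up $\{|\xi_1|\geq\max(1,|\xi_2|)\}$.

The difference $h=\sigma_1-\sigma_0=\tau_2+\phi(\xi_1)\mp\omega(\xi_1-\xi_2)$ does not depend
on $\tau_1$. On these half-planes $|\xi_1-\xi_2|\leq2|\xi_1|$ and
$1-2\ep+\ep^2\xi_1^2\geq(1-\ep)^2\geq0$, so that
\[
|h'(\xi_1)|\geq4\ep^2|\xi_1|^3+2|\xi_1|-4\ep|\xi_1|
\geq2\ep^2|\xi_1|^3\geq\tfrac14\ep^2\lr{\xi_1}^3.
\]
Thus $h$ is strictly monotone on each of the two half-lines. Consequently
$(\tau_1,\xi_1)\mapsto(\sigma_0,\sigma_1)$ is injective on each half-plane, and its Jacobian
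is $h'(\xi_1)$. We conclude that
\[
\iint_{|\xi_1|\geq\max(1,|\xi_2|)}G\,d\tau_1d\xi_1
\leq\frac{8}{\ep^2}\iint_{\R^2}\frac{d\sigma_0\,d\sigma_1}{\lr{\sigma_0}^p\lr{\sigma_1}^p}
\lesssim\ep^{-2}.
\]
This proves the lemma, and with it Theorem~\ref{T:main}.
\end{proof}

\end{document}
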